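# Optimal categorization in fully connected multi-state neural network models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the best categorization performance of a fully connected Hebbian network trained on multi-state examples of binary concepts. The optimization covers all neuron states, thresholds, activity controls and temperatures. The optimal capacity and the minimal error are given by a scalar variational problem over monotone transfer functions. We prove that no network does better, whether or not replica symmetry is broken, and that $Q$-state networks with prescribed occupation numbers come arbitrarily close. The number of examples is any finite integer. We also obtain a sharp asymptotic law for the gain from examples of low activity.

## I. Introduction

A network categorizes when it recognizes concepts after being trained only on examples of them [1]. Erichsen, Theumann and Dominguez [2] studied this problem for fully connected networks of three-state and piecewise linear neurons. They used replica-symmetric theory with a Gaussian approximation for the sum over examples, and located the best threshold numerically. They found that examples of low activity help, and reported that continuous neurons raise the capacity from about 0.033 to about 0.047.

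Later work has treated learning thresholds [3], modified learning rules [4], and the dynamics and capacity for correlated patterns [5,6]. On the rigorous side, a Parisi-type formula is now known for the Hopfield model with binary neurons and independent binary patterns [7]; see also [8,9]. These results concern a given neuron model. To our knowledge, the best performance over all neurons has not been determined, even within replica-symmetric theory.

This paper solves that problem without a replica ansatz. The main step shows that every categorization state obeys scalar equations with a *monotone* effective transfer function, even when replica symmetry is broken. The optimal such function turns out to satisfy the Almeida–Thouless (AT) condition automatically, and this allows us to realize it.

Several tools are borrowed. The Gaussian replacement of uncondensed patterns follows the idea of [7]. Our use of weak random fields is related to the chaos argument of Chen and Panchenko [10] and to pinning lemmas [11], and the integrations by parts are in the spirit of [12]. Gaussian comparison was applied to Hopfield ground states in [13], and the iteration of Sec. V is of Bolthausen's type [14]. Optimization over convex estimators, and monotone projections for that purpose, appear in statistics [15,16].

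Section II defines the model. Section III states the results and prepares their proofs. Section IV proves the bound for arbitrary neurons, and Sec. V shows that it is attained. Section VI discusses low activity and continuous neurons, and Sec. VII concludes.

## II. The model

There are $p$ concepts with independent unbiased entries $\xi_i^\mu=\pm1$, where $i\le N$ and $p/N\to\alpha>0$. Each has $s$ examples $\xi_i^{\mu\rho}=\xi_i^\mu\lambda_i^{\mu\rho}$. The $\lambda_i^{\mu\rho}\in[-1,1]$ are i.i.d., independent of the concepts, with mean $b>0$ and second moment $a$. For *three-state examples*, $\lambda=1,0,-1$ with probabilities $(a+b)/2$, $1-a$, $(a-b)/2$. Put

$$\gamma_1=a+(s-1)b^2,\quad \gamma_2=a-b^2,\quad \kappa=\gamma_2/\gamma_1,\quad \tau=(s-1)\kappa^2 .$$

The synapses are $J_{ij}=N^{-1}\sum_{\mu\rho}\xi_i^{\mu\rho}\xi_j^{\mu\rho}$, and the equilibrium weight is

$$\exp\Big(\beta\sum_{i<j}J_{ij}S_iS_j\Big)\,\nu_N(dS),\qquad 0<\beta=1/T<\infty. \tag{1}$$

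Here $\nu_N$ is **any** probability measure on $[-1,1]^N$ that does not depend on the concepts or examples. A *network* is a choice of $\beta$ and $(\nu_N)$. The networks of [2] have $\nu_N\propto\prod_i e^{-\beta\theta S_i^2}$ on the $Q$ equally spaced Ising states or on the whole interval. Other potentials, heterogeneous neurons and global activity constraints are also included.

Let $m_{\mu\rho}=N^{-1}\sum_i\xi_i^{\mu\rho}S_i$, $m_s=s^{-1}\sum_\rho m_{1\rho}$ and $\xi_i=\xi^1_i$. Define

$$Z_i=(s\gamma_1)^{-1/2}\sum_\rho\xi_i^{1\rho},\qquad m(S)=Z\cdot S/N=\sqrt{s/\gamma_1}\,m_s .$$

The $Z_i$ are bounded and symmetric, with unit variance. As in [2], we study symmetric mixtures of the examples of one concept. Thus $\mathcal Z_\delta(A)$ denotes the weight (1) of those $S\in A$ with

$$|m_{1\rho}-m_s|\le\delta,\qquad |m_{\mu\rho}|\le\delta\quad(\mu\ge2),\qquad\text{for all }\rho. \tag{2}$$

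Let $W=\{S: m_-\le m(S)\le m_+\}$ with $0<m_-<m_+$. A set $A\subset W$ is *negligible* if there is $\eta>0$ such that, for every small enough $\delta$, $\mathcal Z_\delta(A)\le e^{-\eta N}\mathcal Z_\delta(W)$ with high probability (w.h.p.).

We call $W$ a *categorization state* if it is a free-energy well. That is, for some $\eta_0>0$:

- the part of $W$ where $m$ is within $\eta_0$ of $m_\pm$ is negligible;
- $\mathcal Z_\delta(W)\ge e^{-N/\eta_0}$ w.h.p. for every small enough $\delta$.

The state need not be the global minimum of the free energy. For a Borel readout $\omega:[-1,1]\to[-1,1]$, the categorization error is

$$\varepsilon_c(S)=\tfrac12\Big(1-N^{-1}\sum_i\xi_i\,\omega(S_i)\Big).$$

The error used in [2] corresponds to $\omega(S)=S$.

## III. Mean-field theory

### A. Optimal capacity and error

Let $(\xi,Z)$ have the law of $(\xi_i,Z_i)$. Let $Y=Z+\sqrt w\,z$, with $w>0$ and $z$ an independent standard Gaussian. For a non-decreasing $\varphi\in L^2(Y)$ put

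$$n=\mathbb E Z\varphi(Y),\qquad q=\mathbb E\varphi(Y)^2,\qquad c=\frac{\mathbb E z\varphi(Y)}{n\sqrt w}.$$

For Lipschitz $\varphi$, $c=\mathbb E\varphi'(Y)/n$. If $n>0$ and $c<1$, define

$$\mathcal A_\varphi(w)=\frac{w\,n^2}{q\,\Gamma(c)},\qquad \Gamma(c)=\frac1{(1-c)^2}+\frac{\tau}{(1-\kappa c)^2}, \tag{3}$$

and otherwise set $\mathcal A_\varphi(w)=0$. Finally, let

$$\mathcal A(w)=\sup_\varphi\mathcal A_\varphi(w),\qquad \alpha^*=\sup_{w>0}\mathcal A(w), \tag{4}$$

$$w^*(\alpha)=\inf\{w:\mathcal A(w)\ge\alpha\},\qquad \varepsilon^*(\alpha)=\tfrac12\Big(1-\mathbb E\big|\mathbb E[\xi|Y]\big|\Big)\Big|_{w=w^*(\alpha)} . \tag{5}$$

**Theorem 1.** *If a network has a categorization state $W$ at load $\alpha$, then $\alpha\le\alpha^*$. For every readout and every $\varepsilon<\varepsilon^*(\alpha)$, the configurations of $W$ with $\varepsilon_c\le\varepsilon$ are negligible.*

**Theorem 2.** *For Lebesgue-almost every $\alpha<\alpha^*$ and every $\varepsilon>\varepsilon^*(\alpha)$, some network and readout have a categorization state in which the configurations with $\varepsilon_c\ge\varepsilon$ are negligible. One can take a finite number $Q$ of Ising states, with $\nu_N$ uniform on the configurations having prescribed occupation numbers.*

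Thus $\alpha^*$ is the exact optimal capacity, and $\varepsilon^*$ is the optimal categorization curve. Note that $\alpha^*>0$. Indeed, $P(Y)=\mathbb E[Z|Y]$ is monotone, with $P'=\mathrm{Var}(Z|Y)/w$. It has $c<1$ because its mean-square error is below that of the best linear estimator, $w/(1+w)$.

### B. The uncondensed examples

Let $G$ be an independent standard Gaussian matrix with $N$ columns and $(p-1)s$ rows. Let $D$ be diagonal, with $p-1$ entries $\gamma_1$ and $(p-1)(s-1)$ entries $\gamma_2$. The two groups of rows have loads $\alpha_1=\alpha$ and $\alpha_2=(s-1)\alpha$. The second group is dropped if $\tau=0$. Put

$$\mathcal Z^G(A)=\int_A \nu_N(dS)\,e^{-\beta\alpha sa|S|^2/2}\exp\beta\Big[\frac{N\gamma_1m^2}2+\frac{|D^{1/2}GS|^2}{2N}\Big]. \tag{6}$$

Below, $K$ denotes a constant or a fixed power of $1+\|G\|/\sqrt N$ times a constant. All its moments are bounded.

**Lemma 1.** *If $A$ depends only on $(\xi_i,Z_i)_{i\le N}$ and $0<\delta<1$, then w.h.p. $|\log\mathcal Z_\delta(A)-\log\mathcal Z^G(A)|\le K\delta N$, with a constant $K$ independent of $\delta$.*

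*Proof.* Condition on $(\xi_i,Z_i)$. W.h.p. $J_{ii}=\alpha sa+o(1)$ uniformly in $i$, which accounts for the first exponential in (6). Under (2), $\sum_\rho m_{1\rho}^2=\gamma_1m^2+O(\delta^2)$.

For $0<d\le1$, take an even smooth function with $0\le\varrho_d(x)\le x^2/2$ and equality on the right for $|x|\le d$. Require also $|\varrho_d'|\le\min(|x|,2d)$, $|\varrho_d''|\le1$ and $|\varrho_d'''|\le K/d$. Let $\Xi_d$ be (6) with its last term replaced by $N\sum_{\mu\ge2,\rho}\varrho_d(m_{\mu\rho})$.

First, interpolate between the independent blocks $(\xi_i^{\mu\rho})_{\rho\le s}$ and Gaussian blocks of the same covariance, whose eigenvalues are $\gamma_1$ and $\gamma_2$. The terms of first and second order cancel. The third derivatives of $\log\Xi_d$ in the block $(\mu,i)$ are bounded by

$$K\sum_\rho\big\langle|\varrho_d'(m_{\mu\rho})|^3+|\varrho_d'(m_{\mu\rho})|/N\big\rangle+K/(dN^2).$$

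A bounded change of one block multiplies Gibbs weights by a bounded factor and moves overlaps by $O(1/N)$. The same bound therefore controls the Taylor remainder. The operator norm of the example matrix bounds $\sum m_{\mu\rho}^2$ by a variable of bounded mean. Summing over blocks, $\mathbb E\log\Xi_d$ changes by at most $KdN+o(N)$. At both ends the variance is $O(N)$, by the Efron–Stein and Poincaré inequalities.

Second, for Gaussian blocks, rotation invariance in the index $\mu$ gives $\mathbb E\langle m_{\mu\rho}^4\rangle=O(N^{-2})$ in the model (6). Hence the cutoff is inactive, and $\mathcal Z^G/2\le\Xi_d\le\mathcal Z^G$ w.h.p.

Third, for the true examples, $\mathcal Z_\delta\le e^{K\delta N}\Xi_\delta$. For the reverse bound take $d=\min\{\delta,\delta^2/(8\beta s)\}$. Deleting concept $\mu$ from $\Xi_d$ changes weights by at most $e^{N\delta^2/4}$. By Hoeffding's inequality, the mean Gibbs weight of $|m_{\mu\rho}|>\delta$ is then at most $2e^{-N\delta^2/4}$. Hoeffding's inequality also gives the first condition in (2), because $\xi_i^{1\rho}-s^{-1}\sum_{\rho'}\xi_i^{1\rho'}$ is centered given $(\xi_i,Z_i)$. So $\mathcal Z_\delta\ge e^{-o(N)}\Xi_d$ w.h.p. ∎

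It therefore suffices to prove both theorems for the model (6).

### C. The optimal transfer function

For a Lipschitz $\varphi$ normalized by $n=1$, write

$$k=\frac{\Gamma'(c)}{2\Gamma(c)},\quad \ell=1+kc,\quad \Lambda=\frac{w\,\mathbb E\varphi'^2}{q},\quad V=\mathbb E\big[\varphi'(Y)\,\mathrm{Var}(Z|Y)\big].$$

The inequality $\Lambda\le1$ is the zero-temperature AT condition.

**Lemma 2.** *The supremum $\mathcal A(w)$ is attained by a bounded Lipschitz $\varphi$ with $n=1$. The function $\varphi/q$ is the $L^2(Y)$ projection onto non-decreasing functions of*

$$\varphi^\circ(y)=(\ell+k/w)P(y)-ky/w. \tag{7}$$

*Moreover, with $\varphi$ held fixed in the derivative,*

$$w\,\partial_w\log\mathcal A_\varphi(w)=1-\Lambda=\ell-(\ell+k/w)V. \tag{8}$$

*Proof.* The monotone functions with $q\le1$ form a weakly compact set. On it, $wn^2/\Gamma(c)$, extended by zero, is a continuous function of the linear functionals $n$ and $nc$. So a maximizer exists.

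Varying it gives $\mathbb E[(\varphi^\circ-\varphi/q)\chi]\le0$ for all non-decreasing $\chi$, with equality for $\chi=\varphi$. This characterizes the projection.

Let $p_Y$ be the density of $Y$ and $R(y)=\int_y^\infty(\varphi^\circ-\varphi/q)p_Y$. Taking steps, constants and $\varphi$ itself for $\chi$ gives $R\le0$ and $\int R\,d\varphi=0$. So $R$ is maximal at every point of the support of $d\varphi$. Its one-sided derivatives there give $\varphi(y-)\ge q\varphi^\circ(y)\ge\varphi(y+)$.

Hence $\varphi$ is continuous, equals $q\varphi^\circ$ on that support, and is constant on the gaps. Since $\varphi^\circ$ is Lipschitz and tends to $\mp\infty$ at $\pm\infty$, the support is bounded and $\varphi$ is bounded and Lipschitz. Also $\varphi'^2=q\varphi'\varphi^{\circ\prime}$ almost everywhere. This gives $\Lambda=(\ell+k/w)V-kc$, which is the second equality in (8).

The functions $p_Y$, $Pp_Y$ and $p_Y'$ solve the heat equation in $w$. Differentiating (3) and integrating by parts,

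$$\partial_w\log\mathcal A_\varphi=\frac1w-\frac{\mathbb E\varphi'^2}{q}-\int\varphi'\,\big[(\varphi^\circ-\varphi/q)p_Y\big]' .$$

The bracket vanishes on the support of $d\varphi$, so the integral is zero. ∎

In particular, any $w$ that maximizes $\mathcal A$ lies exactly on the AT line.

**Lemma 3.** *For almost every $\alpha\in(0,\alpha^*)$, the optimizer at $w^*=w^*(\alpha)$ satisfies $\mathcal A_\varphi(w^*)=\alpha$ and $\Lambda<1$.*

*Proof.* Since $\mathcal A(w)\le w$, we have $w^*>0$. Convolving a trial function at $w'>w$ with a Gaussian of variance $w'-w$ gives a trial function at $w$ with the same $n,c$ and no larger $q$. So $\mathcal A(w)/w$ is non-increasing, which implies $\mathcal A(w^*)\ge\alpha$. Equality holds because $\mathcal A_\varphi$ is continuous and is below $\alpha$ to the left of $w^*$.

The monotone function $w^*(\cdot)$ has a finite derivative almost everywhere. At such a point there is $L$ with $w^*(\alpha-h)\ge w^*-Lh$ for small $h>0$. Then $\mathcal A_\varphi(w)<\alpha-h$ for $w<w^*-Lh$. Hence $\partial_w\mathcal A_\varphi(w^*)\ge1/L$, and (8) gives $\Lambda<1$. ∎

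## IV. Network with arbitrary neurons

We prove Theorem 1. Relabel the sites of $\nu_N$ by a uniform random permutation, so that the sites are exchangeable.

In (6), replace $\gamma_1m^2/2$ by a smooth function $U(m)$, and integrate over all $S$. Choose $U$ equal to $\gamma_1m^2/2$ on $I=[m_-+\eta_0,m_+-\eta_0]$, no larger on $[m_-,m_+]$, and sufficiently negative elsewhere. The well condition implies that $m\notin I$ has exponentially small Gibbs weight w.h.p.

This remains true after adding to the exponent

$$h_N\sum_i\xi_i\omega(S_i)+\beta\sum_{j=1}^{R+1}t_j\,g_j\cdot S. \tag{9}$$

Here $h_N\to0$ is arbitrary, the $g_j$ are independent standard Gaussian vectors, and $R=\lceil\sqrt{\log N}\rceil$. We take $t_j=N^{-1/10-(j-1)/(10R)}$ for $j\le R$, and choose $t_{R+1}\in[N^{-1/5},2N^{-1/5}]$ below. Then $t_{j+1}/t_j\to0$ uniformly.

Write $\langle\cdot\rangle$ for the Gibbs average and $\langle\cdot\,;\cdot\rangle$ for the Gibbs covariance. Let $\mathcal F_j$ be generated by $G$, the labelling, all $(\xi_i,Z_i)$, and $g_1,\dots,g_j$.

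### A. Fluctuations in a weak random field

For a $\sigma$-field $\mathcal F$, put $[\,\cdot\,]=\mathbb E(\langle\cdot\rangle|\mathcal F)$ and

$$x=[S],\qquad \Sigma=\big[(S-x)(S-x)^{\mathsf T}\big],\qquad C_N=\frac\beta N\sum_i\mathbb E\big(\langle S_i;S_i\rangle|\mathcal F\big).$$

**Lemma 4.** *There are $t_{R+1}$ and $\mathcal F=\mathcal F_{j-1}$, with $1\le j\le R$, such that $\mathbb E|C_N-\mathbb EC_N|\to0$ and $\mathbb E\|\Sigma\|/N\to0$.*

*Proof.* We use the following bound for differentiable convex functions:

$$|F'(t)-\bar F'(t)|\le\bar F'(t+v)-\bar F'(t-v)+\frac1v\sum_{t'\in\{t,t\pm v\}}|F(t')-\bar F(t')|. \tag{10}$$

Let $F(t)$ be $N^{-1}$ times the log partition function, averaged over $g_{R+1}$, at $t_{R+1}=t$. Let $\bar F=\mathbb EF$. The Poincaré inequality in the Gaussian variables and bounded differences in $(\xi_i,Z_i)$ give $\mathrm{Var}\,F=O(1/N)$. The mean does not depend on the labelling.

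Integration by parts gives $F'(t)=\beta t\tilde C$, where $\tilde C\in[0,\beta]$ is $C_N$ computed with $\mathcal F_R$. Apply (10) with $v=N^{-1/4}$ and average over the allowed $t$. For some $t$ we obtain $\mathbb E|\tilde C-\mathbb E\tilde C|=O(N^{-1/20})$. Further conditional averaging proves the first claim for every $j$.

The martingale $x^{(j)}=\mathbb E(\langle S\rangle|\mathcal F_j)$ has squared norm at most $N$. So some $j$ satisfies $\mathbb E|x^{(j)}-x^{(j-1)}|^2\le N/R$. Fix this $j$. Let $e$ be an $\mathcal F_{j-1}$-measurable top eigenvector of $\Sigma$ with $|e|^2=N$.

Let $\Phi(t)$ be $(\beta N)^{-1}$ times the log partition function with the extra term $\beta t\,e\cdot S$. This term is a shift of $g_j$, so

$$\mathbb E\Phi''(t)=\mathbb E\big(\Phi'(t)\,g_j\cdot e\big)/t_j\le\sqrt N/t_j .$$

In particular, the mean thermal variance of $e\cdot S/N$ is at most $1/(\beta\sqrt N t_j)\to0$.

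Given $\mathcal F_j$, the standard deviation of $\Phi(t)$ is at most $Kt_{j+1}/\sqrt N$. Use (10) with $\bar\Phi=\mathbb E(\Phi|\mathcal F_j)$ and $v=\sqrt{t_jt_{j+1}/N}$. It yields

$$\mathbb E\big|e\cdot(\langle S\rangle-x^{(j)})\big|/N\le K\sqrt{t_{j+1}/t_j}\to0 .$$

Together with the choice of $j$, these estimates give $\mathbb E\|\Sigma\|/N=\mathbb E[(e\cdot(S-x)/N)^2]\to0$. ∎

So, under $[\,\cdot\,]$, the overlap of $S$ with any $\mathcal F$-measurable vector of norm $O(\sqrt N)$ concentrates. The same holds for $u=DGS/\sqrt N$. Put

$$\bar u=[u],\qquad \bar m=Z\cdot x/N,\qquad \bar q=|x|^2/N,\qquad r=|\bar u|^2/N .$$

Pass to a subsequence along which $\mathbb EC_N\to C$ and all scalar variables used below converge jointly in law. In the limit, $\bar m\in I$ and $\bar q\ge\bar m^2>0$. These variables may remain random.

From now on $\mu$ labels rows of $G$. We have

$$\partial x/\partial G_{\mu i}=\beta N^{-1/2}\big[(S-\langle S\rangle)S_iu_\mu\big].$$

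Write the sum of the squared norms using two conditionally independent copies. Since $|S\cdot S'|\,|u\cdot u'|\le KN^2$, we get

$$\|\nabla_Gx\|_F^2\le KN\,(\mathrm{tr}\,\Sigma^2)^{1/2}\le KN\,(N\|\Sigma\|)^{1/2}.$$

The mean of this bound is $o(N^2)$. By exchangeability and the Poincaré inequality,

$$\text{averaging }x\text{ over one row or one column of }G\text{ changes it by }o(\sqrt N)\text{ in }L^2. \tag{11}$$

Rotation invariance within each group of rows also gives $\mathbb E\langle u_\mu^4\rangle=O(1)$.

### B. The noise due to the other concepts

We claim that, in the limit,

$$\gamma_1C<1,\qquad r\ge\alpha\gamma_1^2\,\Gamma(\gamma_1C)\,\mathbb E(\bar q\,|\,\bar m,r). \tag{12}$$

Fix a row $\mu$ in group $l$. Let $x^\mu$ be $x$ averaged over that row, and put $X=G_\mu\cdot x^\mu/\sqrt N$. Let $\vartheta=\vartheta(\bar m,r)\ge0$ be bounded and Lipschitz. Let $\vartheta^\mu$ be its value computed with $x^\mu$ and with row $\mu$ deleted. By (11), $\vartheta^\mu-\vartheta\to0$ in probability, and $\mathbb E\vartheta^\mu X^2=\mathbb E\vartheta\bar q+o(1)$.

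The divergence of $x$ along row $\mu$ is

$$N^{-1/2}\sum_i\frac{\partial x_i}{\partial G_{\mu i}}=[u_\mu\Theta],\qquad \Theta=\frac\beta N\big(|S|^2-S\cdot\langle S\rangle\big).$$

Here $[\Theta]=C_N$ and $|\Theta|\le2\beta$, so $|[u\Theta]-C_N\bar u|\le K\|\Sigma\|^{1/2}$. By exchangeability, $[u_\mu\Theta]=C\bar u_\mu+o(1)$ in $L^2$.

Since $\bar u_\mu=\gamma_lG_\mu\cdot x/\sqrt N$, integration by parts in $G_\mu$ gives

$$(\gamma_l^{-1}-C)\,\mathbb E(\vartheta^\mu X\bar u_\mu)=\mathbb E\vartheta\bar q+o(1). \tag{13}$$

To find the sign, integrate by parts on the factor $X$ instead:

$$\mathbb E X\bar u_\mu=\gamma_l\,\mathbb E\,x^\mu\!\cdot x/N+\beta\,\mathbb E\langle u_\mu;u_\mu\,S\cdot x^\mu/N\rangle=\mathbb E\,\bar q\,\big(\gamma_l+\beta\langle u_\mu;u_\mu\rangle\big)+o(1).$$

This is positive, so (13) with $\vartheta=1$ forces $\gamma_lC<1$. Cauchy–Schwarz in (13) then gives

$$\mathbb E\vartheta\bar u_\mu^2\ge\frac{\gamma_l^2}{(1-\gamma_lC)^2}\,\mathbb E\vartheta\bar q-o(1).$$

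Summing over rows and dividing by $N$ proves (12). In particular, $r>0$ almost surely.

### C. The effective transfer function

Let $v$ be the first column of $G$. Changing $(\xi_1,Z_1)$ within a bounded range multiplies Gibbs weights by a bounded factor. It therefore preserves $\mathbb E\|\Sigma\|=o(N)$ and changes $x$ by at most $K\|\Sigma\|^{1/2}$.

Let $\hat x$ be $x$ averaged over $(v,\xi_1,Z_1)$, and let $G^-$ be $G$ with its first column set to zero. Define

$$\hat u=\frac{DG^-\hat x}{\sqrt N},\quad \hat r=\frac{|\hat u|^2}{N},\quad \hat\psi=\frac{\gamma_1}N\sum_{i\ge2}Z_i\hat x_i,\quad \zeta=\frac{v\cdot\hat u}{\sqrt N}.$$

By (11), $\hat r-r\to0$ and $\hat\psi-\psi\to0$, where $\psi=\gamma_1\bar m$. Conditionally on everything except $v$, the variable $\zeta$ is exactly Gaussian with variance $\hat r$.

Drop the site-1 term of the first sum in (9), at a cost $o(1)$. For a bounded Borel function $\phi$, let

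$$A(y,v)=[\phi(S_1)],\qquad \chi(y,v)=\beta\,\mathbb E\big(\langle\phi(S_1);S_1\rangle|\mathcal F\big),$$

both evaluated at $Z_1=y$. Differentiating in $y$ inserts $\beta S_1U'(m)$ in the covariance. Differentiating in $v$ along $\hat u/\sqrt N$ inserts $\beta S_1\,\hat u\cdot u/N$. By Lemma 4, $U'(m)$ and $\hat u\cdot u/N$ concentrate at $\hat\psi$ and $\hat r$. Hence

$$\partial_yA=\hat\psi\chi+o(1),\qquad N^{-1/2}\hat u\cdot\nabla_vA=\hat r\chi+o(1) \tag{14}$$

in $L^2$, uniformly for bounded $y$.

Work on an event where $\hat r$ is bounded below. Follow the line $(Z_1-t,\ v+t\hat\psi\hat u/(\hat r\sqrt N))$ from $t=0$ to $t=Z_1$. The two main terms of (14) cancel along it. The shift of $v$ has bounded norm, so its Cameron–Martin density is bounded in $L^2$ and the errors remain small. Therefore

$$A(Z_1,v)=A\Big(0,\ v+\frac{Z_1\hat\psi\,\hat u}{\hat r\sqrt N}\Big)+o(1)\quad\text{in }L^1. \tag{15}$$

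This shift moves $\zeta$ by $\hat\psi Z_1$ and leaves the part of $v$ orthogonal to $\hat u$ unchanged.

In the limit, let $f_\phi(\zeta)$ be the conditional mean of $A(0,v)$ given $(\bar m,r,\zeta)$. The pair $(\xi_1,Z_1)$ is independent of these variables. Testing (15) against smooth functions and using the Cameron–Martin formula gives

$$\mathbb E\big([\phi(S_1)]\,\big|\,\bar m,r,\xi_1,Z_1,\zeta\big)=f_\phi(\psi Z_1+\zeta). \tag{16}$$

Take $\phi(S)=S$ and write $f=f_\phi$. Now $\chi\ge0$, because it is a variance. For smooth test functions $\vartheta(\bar m,r)$ and $H(\zeta)$, the second relation in (14) gives in the limit

$$\mathbb E\,\vartheta\,(\zeta H-rH')\,A=\mathbb E\,\vartheta\,rH\chi . \tag{17}$$

At $y=0$, this says that $f$ has a non-negative weak derivative. So **$f$ is non-decreasing**.

Now use (17) at $y=Z_1$ with $H=1$, together with (16), Jensen's inequality and the exchangeability of the sites. Conditionally on $(\bar m,r)$, with $f$ evaluated at $\psi Z_1+\zeta$,

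$$\mathbb EZ_1f=\bar m,\qquad \mathbb E\zeta f=rC,\qquad \mathbb Ef^2\le\mathbb E(\bar q\,|\,\bar m,r).$$

Put $w=r/\psi^2$ and $\varphi(y)=f(\psi y)/\bar m$. Then $n=1$ and $c=\gamma_1C$, and (12) becomes $\mathcal A_\varphi(w)\ge\alpha$. Thus $\alpha\le\alpha^*$, and $w\ge w^*(\alpha)$ almost surely.

For the error, use (16) with $\phi=\omega$. We have $|f_\omega|\le1$, and $\mathbb E|\mathbb E[\xi|Y]|$ is non-increasing in $w$. Hence $\liminf\mathbb E\langle\varepsilon_c\rangle\ge\varepsilon^*(\alpha)$, for every choice of $h_N\to0$ and along every subsequence.

Let $F_N(h)$ be $N^{-1}$ times the mean log partition function with $h_N=h$ and without the fields $g_j$. Those fields change it by $O(N^{-1/10})$. By convexity and a diagonal argument, each $\varepsilon<\varepsilon^*(\alpha)$ admits $h>0$ with

$$\limsup_N\,\big(F_N(h)-F_N(0)\big)<h(1-2\varepsilon).$$

The log partition functions have variance $O(N)$. Markov's inequality therefore makes $\{\varepsilon_c\le\varepsilon\}$ exponentially unlikely w.h.p. Lemma 1 transfers this to the original network, which proves Theorem 1. ∎

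## V. Network with $Q$-state neurons

We prove Theorem 2. Take $\alpha$ as in Lemma 3, and the optimizer $\varphi$ at $w^*(\alpha)$. Add a small positive multiple of $\tanh$ to $\varphi$. Since $\partial_w\mathcal A_\varphi>0$, a small change of $w$ restores $\mathcal A_\varphi(w)=\alpha$.

After normalizing to $n=1$, we have a bounded, Lipschitz, strictly increasing $\varphi$, with $w$ arbitrarily close to $w^*(\alpha)$. By (8) and continuity,

$$w=\alpha q\Gamma(c),\qquad \Lambda<1,\qquad 1+\frac{k}{\ell w}<\frac1V . \tag{18}$$

Because $\varphi$ is injective, there is a continuous readout with $\frac12(1-\mathbb E\xi\omega(\varphi(Y)))<\varepsilon$.

Let $\mathcal P_N$ consist of the permutations of one vector whose empirical law tends to the law of $\varphi(Y)$. The overall scales of $S$ and of the energy can be absorbed in $\beta$. We therefore set $\gamma_1=1$ and $\gamma_2=\kappa$, and ignore the bound $|S_i|\le1$ for now. On $\mathcal P_N$ the norm $|S|$ is constant, and the relevant part of (6) is

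$$E(S)=\frac{m^2}2+\frac{|D^{1/2}GS|^2}{2N^2}.$$

### A. The energy barrier at zero temperature

Define

$$B(C)=\sum_l\frac{\alpha_l\gamma_l}{1-\gamma_lC},\qquad \mathcal N(t)=\frac12\inf_{0<C<1}\Big(qB(C)+\frac{t^2}C\Big).$$

Note that $B'=\alpha\Gamma$. At $t_0=c\sqrt w$ the minimizer is $C=c$, by (18). Implicit differentiation gives

$$\mathcal N(t_0)=\tfrac12\big(qB(c)+wc\big),\qquad \mathcal N'(t_0)=\sqrt w,\qquad \mathcal N''(t_0)=k/\ell .$$

Put $E_0=\frac12+\mathcal N(t_0)$.

*Upper bound.* Let $A\subset\mathcal P_N$ be independent of $G$, and let $g,g'$ be standard Gaussian vectors. The Sudakov–Fernique inequality gives

$$\mathbb E\max_{S\in A}|D^{1/2}GS|\le\mathbb E\max_{S\in A,\,|e|=1}\Big(|S|\,g\cdot D^{1/2}e+|D^{1/2}e|\,g'\cdot S\Big).$$

Let $t_A=\mathbb E\max_Ag'\cdot S/N$, and let $e_l$ be the norm of $e$ on group $l$. Up to $o(N)$, the right side is at most $N$ times the maximum of

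$$\sqrt q\sum_l\sqrt{\alpha_l\gamma_l}\,e_l+t_A\Big(\sum_l\gamma_le_l^2\Big)^{1/2}.$$

Since $\sum_l(1-\gamma_lC)e_l^2+C\sum_l\gamma_le_l^2=1$, Cauchy–Schwarz bounds this by $\sqrt{2\mathcal N(t_A)}$.

Now use Gaussian concentration and cut the range of $m$ into thin slices. Consider any set defined by closed conditions on $m$ and $\varepsilon_c$. W.h.p. the maximum of $E$ on it is at most, up to $o(1)$, the maximum of

$$\mathcal E=\tfrac12m^2+\mathcal N(\max(t,0)),\qquad m=\mathbb EZS,\quad t=\mathbb EzS .$$

This maximum runs over couplings of $(\xi,Z,z)$ with a variable $S$ distributed as $\varphi(Y)$, subject to the same conditions. These couplings form a compact set, on which $\mathcal E$ is continuous.

Write $S=\varphi(\tilde Y)$ with $\tilde Y$ distributed as $Y$. For small $v$, put $X=Y+vZ$ and $x_\theta=\theta+vP(\theta)$. Then

$$\mathbb ESX=\int\mathbb E(X;\tilde Y>\theta)\,d\varphi(\theta)\le\int\Big(x_\theta\,\mathbb P(Y>\theta)+\mathbb E(X-x_\theta)_+\Big)d\varphi(\theta).$$

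Expand in $v$. The third derivative is bounded uniformly in $\theta$, because $Z$ is bounded. We find

$$(1+v)m+\sqrt w\,t\le1+\sqrt w\,t_0+v+\tfrac12Vv^2+O(|v|^3).$$

For $m=1+d$, choose $v=d/V$. This gives $\sqrt w\,(t-t_0)\le-d-d^2/(2V)+O(|d|^3)$, and hence

$$\mathcal E\le E_0+\frac{d^2}2\Big(1+\frac k{\ell w}-\frac1V\Big)+O(|d|^3). \tag{19}$$

The coefficient of $d^2$ is negative by (18). At $d=0$, equality requires $\mathbb ESY=\mathbb E\varphi(Y)Y$, which forces $S=\varphi(Y)$.

So for small $d_0$, the coupling $S=\varphi(Y)$ is the unique maximizer with $|m-1|\le d_0$. By compactness, there are $\Delta>0$ and $\varepsilon'<\varepsilon$ such that w.h.p.

$$E(S)\le E_0-\Delta\quad\text{if }|m-1|\le d_0\text{ and either }|m-1|\ge d_0/4\text{ or }\varepsilon_c\ge\varepsilon'. \tag{20}$$

*Lower bound.* Start from $x^0=\varphi(Z+\sqrt w\,g')$ and $y^{-1}=0$, and iterate

$$v^j=\frac{Gx^j}{\sqrt N}-c\,y^{j-1},\qquad y^j=D(1-cD)^{-1}v^j,$$

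$$\zeta^{j+1}=\frac{G^{\mathsf T}y^j}{\sqrt N}-B(c)\,x^j,\qquad x^{j+1}=\varphi(Z+\zeta^{j+1}).$$

We use state evolution [17, Theorem 1]. It applies to a Gaussian matrix and Lipschitz updates, with memory coefficients equal to the mean divergences divided by $N$, and with positive limiting variances. It states that pseudo-Lipschitz observables of finitely many iterates behave as for centered Gaussian vectors with independent coordinates. The covariance of $v^j,v^{j'}$ is $\lim x^j\cdot x^{j'}/N$, and that of $\zeta^{j+1},\zeta^{j'+1}$ is $\lim y^j\cdot y^{j'}/N$.

By (18), the variances stay at $q$ and $w$, so $c$ and $B(c)$ are the correct coefficients. The overlaps $q_j=\lim x^j\cdot x^{j+1}/N$ satisfy $q_0\ge0$ and $q_{j+1}=\Psi(q_j)$. Here

$$\Psi(q')=\mathbb E\,\varphi(Z+\zeta)\varphi(Z+\zeta'),$$

where $\zeta,\zeta'$ have variance $w$ and correlation $q'/q$. The Hermite expansion shows that $\Psi$ is increasing and convex on $[0,q]$, with $\Psi(q)=q$ and $\Psi'(q)=\Lambda<1$. Hence $q_j\to q$.

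It follows that $Gx^j/\sqrt N=(1-cD)^{-1}v^j+o(\sqrt N)$ as $N\to\infty$ and then $j\to\infty$. Therefore $m(x^j)\to1$ and

$$E(x^j)\to\frac12+\frac q2\sum_l\frac{\alpha_l\gamma_l}{(1-c\gamma_l)^2}=E_0 .$$

The empirical law of $x^j$ tends to that of $\varphi(Y)$, so $x^j$ is within $o(\sqrt N)$ of $\mathcal P_N$. Thus w.h.p. $\mathcal P_N$ contains a configuration with $m=1+o(1)$ and $E\ge E_0-o(1)$.

### B. Finite $Q$ and synaptic noise

Rescale $\mathcal P_N$ into $[-1,1]^N$ and round each entry to the nearest of $Q$ Ising states. This changes $E$, $m$ and $\varepsilon_c$ by amounts that vanish uniformly as $Q\to\infty$. Let $\nu_N$ be uniform on the rounded configurations. In the previous units, take $W=\{|m-1|\le3d_0/4\}$.

For large $Q$, Eq. (20) and the lower bound leave a gap $\Delta'>0$. It separates the best configuration of $W$ from all those near the boundary of $W$ or with $\varepsilon_c\ge\varepsilon$. There are at most $Q^N$ configurations, so the latter have relative weight at most $Q^Ne^{-\beta\Delta'N}$. Choose $\beta>(\log Q)/\Delta'$. Also $\mathcal Z^G(W)\ge e^{-KN}$ w.h.p. Lemma 1 completes the proof of Theorem 2. ∎

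## VI. Categorization properties

### A. Examples of low activity

For every law of the examples,

$$\alpha^*\le\frac{\mathbb EZ^4}{1+\tau}. \tag{21}$$

To see this, use $\Gamma\ge1+\tau$ and $n^2/q\le\mathbb EP^2$. Revealing $|Z|$ gives $\mathbb EP^2\le\mathbb E\,Z^2\tanh^2(|Z|Y/w)$. This is at most $\mathbb EZ^4/w$, because $\mathbb E\tanh^2(t+\sqrt t z)=\mathbb E\tanh(t+\sqrt tz)\le t$.

For three-state examples with $sb^2/a\to\infty$ and $\tau\to\infty$, the bound is sharp:

$$\alpha^*=(1+o(1))\,\frac{s\,b^4}{(a-b^2)^2}. \tag{22}$$

Indeed, $\xi Z$ has variance $\kappa\to0$ and fourth central moment at most $3\kappa^2+4\kappa/(s\gamma_1)\to0$. So $\mathbb EZ^4\to1$, and (21) gives the upper bound.

For the lower bound, fix $w$ and take $\varphi(y)=\tanh(y/w)$. Then $n$ and $q$ tend to $q_w=\mathbb E\tanh^2(1/w+z/\sqrt w)$, while $c\to(1-q_w)/(wq_w)<1$. Hence $\liminf\tau\alpha^*\ge wq_w$, and $wq_w\to1$ as $w\to\infty$.

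The scaling $s\propto b^{-4}$ is familiar from replica and signal-to-noise analyses [1,3]. Equation (22) shows that no choice of neuron improves it, and fixes the constant. In this regime the required number of examples is proportional to the square of their activity.

### B. Continuous neurons

The replica-symmetric equations of [2] amount to $\mathcal A_\varphi(w)=\alpha$, with $Z$ replaced by $\sqrt{1-\kappa}\,\xi+\sqrt\kappa\,z'$ and $z'$ Gaussian. Rescale the field to $\xi+z/x$, where $x^2=(1-\kappa)/(w+\kappa)$. With $M=\mathbb E\xi\varphi$ and $M'=\mathbb E\varphi'$ in these units,

$$\mathcal A_\varphi=\frac{(1-\kappa)\,w\,M^2/q}{(1-M'/M)^{-2}+\tau}.$$

For a step at $\theta$,

$$\frac M{M'}=\int_0^1e^{x^2(1-t^2)/2}\,\frac{\cosh(x^2t\theta)}{\cosh(x^2\theta)}\,dt ,$$

which is largest at $\theta=0$. A monotone function is a mixture of steps, so the sign function minimizes $M'/M$. Also $M^2/q\le\mathbb E|\mathbb E[\xi|Y]|=\mathrm{erf}(x/\sqrt2)$. Within that approximation, every monotone transfer function therefore obeys

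$$\mathcal A_\varphi(w)\le\mathcal A_{\rm sign}(w)\big/\mathrm{erf}(x/\sqrt2). \tag{23}$$

For the parameters $s=20$, $a=b=0.2$ of [2], the right side vanishes at $x=0$ and $x=\sqrt5$. Evaluating it by hand gives:

| $x$ | 0.8 | 1.0 | 1.2 | 1.4 | 1.6 | 1.8 |
|---|---|---|---|---|---|---|
| bound | 0.020 | 0.031 | 0.038 | 0.040 | 0.036 | 0.027 |

These values indicate a maximum near 0.040. They suggest that the capacity 0.047 reported for continuous neurons is not a solution of the equations of [2]. This evaluation is not used in any proof.

## VII. Summary and concluding remarks

Equations (3)–(5) give the optimal capacity and error of fully connected Hebbian networks with arbitrary neurons. They hold for every finite number of examples and every bounded example noise of the form in Sec. II. The bound holds at all positive temperatures, with or without replica symmetry breaking. It is approached at low temperature by AT-stable states whose transfer function is the monotone projection of (7).

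Three limits of the result should be noted. As in [2], stability is considered among symmetric mixtures, and the condensation of other overlaps is excluded by (2). The networks that attain the optimum have regulated occupation numbers, and we have not shown that a single-site potential alone always suffices. Finally, neurons with non-monotonic dynamics [5,18] are not described by the weight (1), and the bound does not apply to them.
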